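\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\dis}{\mathrm{dis}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\partk}{\mathrm{Part}_{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\shatter}{\mathbf{Shatter}}
\newcommand{\sketch}{\mathbf{Sketch}}

\title{A Short Proof of the Duality between Sketching and Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric space can be summarized by cutting it into $k$ clusters, or by replacing it with a nearby $k$-point space, called a sketch. M\'emoli, Sidiropoulos and Singhal proved that these problems are dual: the least Gromov-Hausdorff error of a sketch is exactly half the least possible maximum diameter of a cluster.

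We prove this theorem in a few lines, directly from the definitions. The proof rests on one observation: the gap between two distinct sets plus the average of their diameters is a metric. Under this metric, the clusters of an optimal clustering are the points of an optimal sketch.

We also give a short proof of their duality theorem for metric measure spaces, with the same constants and without Wasserstein distances between clusters. Finally, we show that the upper constant in that theorem is best possible for every $k$ and every finite exponent.
\end{abstract}

\section{Introduction and overview of results}

Two standard ways of making a large dataset manageable are to group its points and to replace it with a small model. For data represented by metric spaces or metric measure spaces, M\'emoli, Sidiropoulos and Singhal \cite{MSS18} showed that these two operations solve essentially the same optimization problem. We give simpler proofs of their two main theorems. The proofs invoke no result from \cite{MSS18} or from any other paper.

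\paragraph{Sketching.}
To sketch a space $X$ is to look for a space with at most $k$ points that is close to $X$. Closeness is measured by the Gromov-Hausdorff distance \cite{BBI01} or, when $X$ carries a measure, by Sturm's Gromov-Wasserstein distance \cite{Stu06}. The distances in the sketch may be chosen freely, and there are metric spaces for which no subset is an optimal sketch \cite[Section 2.5]{MSS18}. For later work on Gromov-Wasserstein sketching, under the name of quantization, see \cite{CMN21,BE26}.

\paragraph{Clustering.}
To cluster $X$ is to partition it into at most $k$ small blocks. For metric spaces the cost is the largest diameter of a block, as in \cite{Gon85}. For metric measure spaces it is an $L^p$ average of the distances within blocks.

\paragraph{Known routes to the duality.}
For metric spaces, the substance of the duality is that a partition into blocks of diameter at most $\eta$ gives a sketch with error at most $\eta/2$. Keeping one point from each block only guarantees error $\eta$. We know of two ways to gain the factor of two.
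\begin{itemize}
\item The proof in \cite{MSS18} equips the blocks with the Hausdorff distance. It takes the triangle inequality for that distance as known, and then needs separate upper and lower estimates, which it derives from nearest and farthest points of the blocks. The converse direction passes through metric couplings and Voronoi partitions.
\item A second proof can be assembled from classical material. One embeds $X$ isometrically in a space of bounded functions, and then shows that every set of diameter $\eta$ in that space lies in a ball of radius $\eta/2$. The centers of these balls form the sketch. This idea goes back to Vitushkin and to Kolmogorov and Tikhomirov in the theory of $\eps$-entropy (see \cite{KT59}), and it is an instance of hyperconvexity \cite{AP56}.
\end{itemize}

\paragraph{Our approach.}
We define the distance between distinct sets $A,B\subseteq X$ to be
$$\tfrac12\diam(A)+\inf_{a\in A,\,b\in B}d(a,b)+\tfrac12\diam(B).$$
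With this formula, the singletons form a copy of $X$, and each set lies at half its diameter from each of its points. So the two steps of the second route hold by definition, and no function space is needed. Only the triangle inequality remains to be checked, and this takes one line. The error bound follows from it with no further estimate, which is the saving over the first route.

\paragraph{Sources of the ideas.}
Inequality (\ref{eq:cross}) below is standard, and serves as an axiom for Gerla's pointless metric spaces \cite{Ger90}. Padding a distance to obtain the triangle inequality is the device of \cite[Theorem 7.3.25]{BBI01}, and a similar expression appears in harmonic analysis as the long distance between cubes \cite{NTV03}. We therefore claim no priority for the formula, but we have not seen it applied to sketching. The passage from correspondences to partitions is also standard; see for instance \cite{IT16}.

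For metric measure spaces, our lower bound is a condensed form of the Voronoi argument of \cite{MSS18}. For the upper bound we replace their Wasserstein distances between blocks by a choice of one point per block. Block representatives are used in \cite[Lemma 4]{CMN21} for the other Gromov-Wasserstein distance. The averaging step that selects ours occurs in \cite[Section 3.6]{MSS18}, where it serves an algorithmic purpose.

\subsection{Results in the case of metric spaces}

All spaces are non-empty, and $k$ is a positive integer. We write $\mathcal{M}_k$ for the class of metric spaces with at most $k$ points, and $\partk(X)$ for the set of partitions of $X$ into at most $k$ non-empty blocks. When $|X|\geq k$, asking for exactly $k$ blocks changes none of the infima below (Proposition \ref{prop:exact}).

\begin{definition}[\textbf{Sketch and Shatter functionals}]
For a metric space $(X,d)$ and $P\in\partk(X)$, let $\Phi(P):=\max_{B\in P}\diam(B)$. Set
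$$\sketch_k(X):=\inf_{M\in\mathcal{M}_k}\dgh(X,M),\qquad
\shatter_k(X):=\inf_{P\in\partk(X)}\Phi(P).$$
\end{definition}

The Gromov-Hausdorff distance $\dgh$ is recalled in Section \ref{sec:ms}. The first main theorem is the following.

\begin{theorem}[Strict duality; {\cite[Theorem 1.7]{MSS18}}]\label{thm:main1}
Every compact metric space $X$ satisfies, for all $k$,
$$\sketch_k(X)=\tfrac12\,\shatter_k(X).$$
\end{theorem}

\subsection{Results in the case of metric measure spaces}

A \emph{metric measure space} (mm-space) is a compact metric space $(X,d)$ with a Borel probability measure $\mu$ of full support. We write $\mathcal{M}_{k,w}$ for the class of mm-spaces with at most $k$ points.

\begin{definition}[\textbf{Sketch and Shatter functionals for mm-spaces}]
Let $1\leq p<\infty$. For a Borel set $B\subseteq X$, let
$$c_p(B):=\frac{1}{\mu(B)}\int_B\int_B d(x,y)^p\,d\mu(x)\,d\mu(y),$$
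with $c_p(B):=0$ if $\mu(B)=0$. With $P$ ranging over the Borel partitions in $\partk(X)$, set
$$\sketch^S_{k,p}(X):=\inf_{M\in\mathcal{M}_{k,w}}\zeta_p(X,M),\qquad
\shatter_{k,p,p}(X):=\inf_{P}\Big(\sum_{B\in P}c_p(B)\Big)^{1/p}.$$
\end{definition}

Sturm's distance $\zeta_p$ is recalled in Section \ref{sec:mms}. In the notation of \cite{MSS18}, $c_p(B)=\diam_p^p(B)\,\mu(B)$. The second main theorem is the following.

\begin{theorem}[Duality for mm-spaces; {\cite[Theorem 1.13]{MSS18}}]\label{thm:main2}
Every mm-space $X$ satisfies, for all $k$ and all $1\leq p<\infty$,
$$\tfrac12\,\shatter_{k,p,p}(X)\leq\sketch^S_{k,p}(X)\leq\shatter_{k,p,p}(X).$$
\end{theorem}

\subsection{Organization}
Section \ref{sec:ms} proves Theorem \ref{thm:main1}. Section \ref{sec:mms} proves Theorem \ref{thm:main2}, treats $p=\infty$, and shows that the upper constant is sharp. The appendix deals with the convention on the number of blocks.

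\section{The case of metric spaces}\label{sec:ms}

We begin with the two distances that enter the proof.

\begin{definition}[\textbf{Gromov-Hausdorff distance}]
A \emph{correspondence} between $(X,d)$ and $(M,d_M)$ is a set $R\subseteq X\times M$ that projects onto both factors. One sets
$$\dis(R):=\sup_{(x,m),(y,n)\in R}\big|d(x,y)-d_M(m,n)\big|,\qquad
\dgh(X,M):=\tfrac12\inf_R\dis(R).$$
\end{definition}

\begin{definition}[\textbf{Midpoint distance}]
For non-empty bounded sets $A,B\subseteq X$, let $\gap(A,B):=\inf\{d(a,b): a\in A,\ b\in B\}$. Put $\rho(A,A):=0$ and
$$\rho(A,B):=\tfrac12\diam(A)+\gap(A,B)+\tfrac12\diam(B)\qquad\text{for }A\neq B.$$
\end{definition}

\begin{example}
For disjoint intervals of the real line, $\rho$ is the distance between their midpoints. Thus $\rho([0,2],\{3\})=2$, while the Hausdorff distance between these sets is $3$.
\end{example}

\subsection{The strict duality between $\sketch_k$ and $\shatter_k$}

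The gap alone violates the triangle inequality, because it charges nothing for crossing the middle set. The two half-diameters pay for that crossing.

\begin{lemma}\label{lem:metric}
The function $\rho$ is a metric on the non-empty bounded subsets of $X$.
\end{lemma}

\begin{proof}
Symmetry is clear. If $A\neq B$, then one of the sets has positive diameter or they are distinct singletons, so $\rho(A,B)>0$. For $a\in A$, $b,b'\in B$ and $c\in C$ we have $d(a,c)\leq d(a,b)+\diam(B)+d(b',c)$. Taking infima,
\begin{equation}\label{eq:cross}
\gap(A,C)\leq\gap(A,B)+\diam(B)+\gap(B,C).
\end{equation}
Adding $\frac12\diam(A)+\frac12\diam(C)$ to both sides gives $\rho(A,C)\leq\rho(A,B)+\rho(B,C)$ for distinct $A,B,C$. If two of the sets coincide, this inequality is trivial.
\end{proof}

The first main theorem follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $P\in\partk(X)$. Then $(P,\rho)\in\mathcal{M}_k$, and $R_P:=\{(x,A):x\in A\in P\}$ is a correspondence between $X$ and $P$. Let $(x,A),(y,B)\in R_P$. Since $d(x,y)=\rho(\{x\},\{y\})$, Lemma \ref{lem:metric} gives
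$$\big|d(x,y)-\rho(A,B)\big|\leq\rho(\{x\},A)+\rho(\{y\},B)=\tfrac12\diam(A)+\tfrac12\diam(B).$$
So $\dis(R_P)\leq\Phi(P)$, and hence $2\,\sketch_k(X)\leq\shatter_k(X)$.

Conversely, let $R$ be a correspondence between $X$ and some $M\in\mathcal{M}_k$. Choose $f:X\to M$ with $(x,f(x))\in R$ for all $x$. If $f(x)=f(y)$, then $d(x,y)\leq\dis(R)$. So the non-empty fibers of $f$ form a partition $P_R\in\partk(X)$ with $\Phi(P_R)\leq\dis(R)$, and hence $\shatter_k(X)\leq2\,\sketch_k(X)$.
\end{proof}

\begin{Remark}
As in \cite{MSS18}, the proof also converts solutions. Since $\dis(R_P)\leq\Phi(P)$ and $\Phi(P_R)\leq\dis(R)$, the maps $P\mapsto((P,\rho),R_P)$ and $(M,R)\mapsto P_R$ send $\lambda$-approximate solutions of either problem to $\lambda$-approximate solutions of the other, for every $\lambda\geq1$.
\end{Remark}

\begin{Remark}
Compactness plays no role. The theorem holds in $[0,\infty]$ for every metric space, because a partition of finite cost has bounded blocks. Also, $\rho$ always separates distinct blocks, whereas the Hausdorff distance vanishes on blocks with the same closure.
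\end{Remark}

\section{The case of metric measure spaces}\label{sec:mms}

Throughout this section, $(X,d,\mu)$ is an mm-space.

\begin{definition}[\textbf{Sturm's distance} \cite{Stu06}]
Let $(M,d_M,\mu_M)$ be an mm-space. A \emph{metric coupling} is a metric $e$ on $X\sqcup M$ that extends $d$ and $d_M$. A \emph{measure coupling} is a probability measure $\gamma$ on $X\times M$ with marginals $\mu$ and $\mu_M$. For $1\leq p\leq\infty$,
$$\zeta_p(X,M):=\inf_{e,\gamma}\|e\|_{L^p(\gamma)}.$$
\end{definition}

\subsection{The duality between $\sketch^S_{k,p}$ and $\shatter_{k,p,p}$}

The first lemma says that moving the points of $X$ to $k$ locations produces a sketch whose error is at most the $L^p$ size of the motion.

\begin{lemma}\label{lem:move}
Let $(Z,d_Z)$ be a metric space containing $X$ isometrically, and let $f:X\to Z$ be a Borel map with at most $k$ values. Let $M_f\in\mathcal{M}_{k,w}$ be the support of the image measure $f_\#\mu$, equipped with $d_Z$ and $f_\#\mu$. Then, for $1\leq p\leq\infty$,
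$$\zeta_p(X,M_f)\leq\big\|d_Z(\cdot,f(\cdot))\big\|_{L^p(\mu)}.$$
\end{lemma}

\begin{proof}
For $\eps>0$, identify $X\sqcup M_f$ with $(X\times\{0\})\cup(M_f\times\{\eps\})$ inside $Z\times\mathbb{R}$ with the sum metric. This gives a metric coupling with $e(x,m)=d_Z(x,m)+\eps$. Take for $\gamma$ the image of $\mu$ under $x\mapsto(x,f(x))$, and let $\eps\to0$.
\end{proof}

The second lemma extracts a partition from a sketch.

\begin{lemma}\label{lem:nearest}
Let $M\in\mathcal{M}_{k,w}$, and let $e$ and $\gamma$ be a metric and a measure coupling of $X$ and $M$. There are a Borel partition $P\in\partk(X)$ and a continuous $r:X\to[0,\infty)$ such that
\begin{enumerate}
\item[(i)] $d(x,y)\leq r(x)+r(y)$ whenever $x$ and $y$ lie in the same block, and
\item[(ii)] $\|r\|_{L^p(\mu)}\leq\|e\|_{L^p(\gamma)}$ for $1\leq p\leq\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r(x):=\min_{m\in M}e(x,m)$. Order $M$, and group the points of $X$ by the first $m$ that attains this minimum. Each $e(\cdot,m)$ is continuous, so $r$ is continuous and the blocks are Borel. Item (i) is the triangle inequality through $m$. Item (ii) holds because $r(x)\leq e(x,m)$ on $X\times M$ and the first marginal of $\gamma$ is $\mu$.
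\end{proof}

We can now prove the second main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For the upper bound, let $P\in\partk(X)$ be Borel and let $B\in P$. If $\mu(B)>0$, then $c_p(B)$ is the mean over $a\in B$ of $\int_Bd(x,a)^p\,d\mu(x)$. So some $a_B\in B$ satisfies
$$\int_Bd(x,a_B)^p\,d\mu(x)\leq c_p(B).$$
If $\mu(B)=0$, any $a_B\in B$ does. Let $f:X\to X$ take the value $a_B$ on each block $B$. Lemma \ref{lem:move}, with $Z=X$, gives $\zeta_p(X,M_f)^p\leq\sum_{B\in P}c_p(B)$. Now take the infimum over $P$.

For the lower bound, let $M,e,\gamma,P,r$ be as in Lemma \ref{lem:nearest}. By (i) and convexity, $d(x,y)^p\leq2^{p-1}\big(r(x)^p+r(y)^p\big)$ for $x,y$ in a block $B$. Integrating gives $c_p(B)\leq2^p\int_Br^p\,d\mu$. Summing over the blocks and using (ii),
$$\shatter_{k,p,p}(X)\leq2\,\|r\|_{L^p(\mu)}\leq2\,\|e\|_{L^p(\gamma)}.$$
Now take the infimum over $M$, $e$ and $\gamma$.
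\end{proof}

The same lemmas recover the strict duality at $p=\infty$ from \cite[Section 3.4]{MSS18}.

\begin{corollary}\label{cor:infty}
Every mm-space $X$ satisfies $\inf_{M\in\mathcal{M}_{k,w}}\zeta_\infty(X,M)=\frac12\,\shatter_k(X)$.
\end{corollary}

\begin{proof}
In Lemma \ref{lem:nearest} we have $\max r=\|r\|_{L^\infty(\mu)}$, as $r$ is continuous and $\mu$ has full support. So $\Phi(P)\leq2\|e\|_{L^\infty(\gamma)}$, which proves ``$\geq$''. For ``$\leq$'', let $P=\{B_i\}\in\partk(X)$. Replacing $B_i$ by $\overline{B_i}\setminus\bigcup_{j<i}\overline{B_j}$ and discarding empty sets makes $P$ Borel without increasing $\Phi(P)$. Let $Z$ be the space of Lemma \ref{lem:metric}, which contains $X$ as the singletons, and let $f(x)$ be the block containing $x$. Lemma \ref{lem:move} gives $\zeta_\infty(X,M_f)\leq\frac12\Phi(P)$.
\end{proof}

\begin{Remark}
Suppose that $X$ is finite, $p<\infty$, and $C\subseteq X$ minimizes $\|d(\cdot,C)\|_{L^p(\mu)}$ up to a factor $\alpha$ among sets of at most $k$ points. Let $f$ send each point to a nearest point of $C$. Comparing $C$ with the sets $\{a_B\}_{B\in P}$ above,
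$$\zeta_p(X,M_f)\leq\|d(\cdot,C)\|_{L^p(\mu)}\leq\alpha\,\shatter_{k,p,p}(X)\leq2\alpha\,\sketch^S_{k,p}(X).$$
The reduction in \cite[Section 3.7]{MSS18} gives $4\alpha$ in place of $2\alpha$.
\end{Remark}

\subsection{The constants are best possible}

The computation for equilateral spaces in \cite[Section 3.5]{MSS18} shows that the lower constant $\frac12$ in Theorem \ref{thm:main2} is sharp. In view of Corollary \ref{cor:infty}, one might hope that sketches lying outside $X$ improve the upper constant for large $p$. They do not.

\begin{proposition}\label{prop:sharp}
For every $k$ and every $1\leq p<\infty$, there are finite mm-spaces $X_n$ with
$$\sketch^S_{k,p}(X_n)\big/\shatter_{k,p,p}(X_n)\longrightarrow1.$$
\end{proposition}

\begin{proof}
For $n>k$, let $X_n$ consist of $n$ rows of $n$ points, with the uniform measure. Distinct points are at distance $2$ if they share a row, and at distance $1$ otherwise. The partition with one block gives $\shatter_{k,p,p}(X_n)^p\leq1+2^p/n$.

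Let $M,e,\gamma,P,r$ be as in Lemma \ref{lem:nearest}. Within each row, pair off points that share a block, leaving at most $k$ points unpaired. Each pair has $r(x)+r(y)\geq2$, so the sum of $r$ over the row is at least $n-k$. Hence $\|e\|_{L^p(\gamma)}\geq\|r\|_{L^p(\mu)}\geq\|r\|_{L^1(\mu)}\geq1-k/n$. Together with Theorem \ref{thm:main2}, this gives
\[
1-k/n\leq\sketch^S_{k,p}(X_n)\leq\shatter_{k,p,p}(X_n)\leq(1+2^p/n)^{1/p}.\qedhere
\]
\end{proof}

\section{Discussion}

Both dualities come down to giving each block a center. When the cost is the maximum diameter, the block itself serves as its center under the midpoint distance. When the cost is an $L^p$ average with $p$ finite, a point of the block that is no worse than average serves as its center, and by Proposition \ref{prop:sharp} no other construction has a better universal constant. We have not revisited the hardness, doubling and impossibility results of \cite{MSS18}.

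\appendix
\section{Partitions with exactly $k$ blocks}

The next statement is not needed in the proofs above. It shows that the main theorems do not depend on whether empty or null blocks are allowed.

\begin{proposition}\label{prop:exact}
Let $|X|\geq k$. Then $\shatter_k(X)$ is unchanged if partitions must have exactly $k$ non-empty blocks. If $X$ is an mm-space and $1\leq p<\infty$, then $\shatter_{k,p,p}(X)$ is unchanged if partitions must have exactly $k$ blocks, all of positive measure.
\end{proposition}

\begin{proof}
Splitting a block does not increase $\Phi$, which proves the first claim. For the second, merge all null blocks into a block of positive measure; this leaves the cost unchanged. It now suffices to show that, when there are fewer than $k$ blocks, we can create one more block of positive measure at an arbitrarily small extra cost.

If $X$ is finite, every point has positive mass, and some block $B$ has at least two points. By averaging, some $a\in B$ has $g:=\int_Bd(x,a)^p\,d\mu(x)\geq c_p(B)$. Split off $a$, and write $w:=\mu(\{a\})$. Then $c_p(\{a\})=0$ and
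$$c_p(B\setminus\{a\})=\frac{\mu(B)\,c_p(B)-2wg}{\mu(B)-w}\leq c_p(B).$$

If $X$ is infinite, it contains arbitrarily many disjoint open balls, and so it contains balls $U$ of arbitrarily small positive measure. Make $U$ a new block, and replace each old block $B$ by $B\setminus U$. As $\mu(U)\to0$, we have $c_p(U)\leq\mu(U)\,\diam(X)^p\to0$, $\mu(B\setminus U)\to\mu(B)>0$, and $c_p(B\setminus U)\to c_p(B)$.
\end{proof}

\end{document}
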